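\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{tikz}

\newenvironment{pf}{\par\noindent{\bf Proof:}}{\unskip\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}{Fact}[section]
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Corner Counts, Toothed Strips, and\\
the Fewest Pieces for Dissecting\\
a Regular Polygon into a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to cut a regular $n$-gon into as few polygonal pieces as possible
so that the pieces reassemble into another shape. When that shape is a square,
Kranakis, Krizanc, and Urrutia showed in 2000 that the number lies between
$n/4$ and $n/2+o(n)$, and left the leading constant open. We prove that the
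number is $n/4+O(\sqrt n)$. The same holds with any fixed polygon in place of
the square.

We also treat the question of Gr\"unbaum and Shephard in which the new shape
may be any polygon that tiles the plane. There the minimum is exactly
$\lfloor n/4\rfloor$ for every even $n$, and $n/4+O(\sqrt n)$ for odd $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about cutting a regular polygon into pieces, and gluing the
pieces back together along different edges to make another shape of the same
area: a {\em dissection}. Throughout, every piece is a simple polygon, so our
lower bounds make no claim about curved cuts. They do allow pieces to be turned
over, although none of our constructions turns a piece over.

By the Wallace--Bolyai--Gerwien theorem, any two polygons of equal area have a
dissection, and the interest lies in the number of pieces~\cite{Fre97}. The
classical test case is to turn a regular $n$-gon into a square. Kranakis,
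Krizanc, and Urrutia~\cite{KKU00} proved that, for large $n$, at least
$\lceil n/4\rceil$ pieces are needed and $n/2+o(n)$ are enough. They also showed
that $n/2$ is the correct asymptotic count for {\em glass cuts}, which run
straight across an existing piece. For unrestricted polygonal cuts the factor
of two remained; the same two constants are quoted as the state of knowledge
in~\cite{DKU24}. Sloane and Theobald~\cite{ST23} collect the best dissections
known for small $n$, for the square and for two relaxations of it. One of these
goes back to Gr\"unbaum and Shephard~\cite[Section~2.6]{GS87}, and asks only for
a {\em monotile}, a polygon whose congruent copies tile the plane.

We address the following questions about the regular $n$-gon.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item What is the least number $s(n)$ of pieces that make a square?
\item What is the least number $r(n)$ that make some rectangle?
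\item What is the least number $p(T,n)$ that make a polygon similar to a given
polygon $T$?
\item What is the least number $q(n)$ that make some monotile?
\end{enumerate}
Clearly $q(n)\le r(n)\le s(n)$. Table~\ref{tab:results} lists the answers. The
main result is the upper bound in its first row, which halves the previous
bound and meets the lower bound of~\cite{KKU00} to first order.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Target & & Lower bound & Upper bound\\ \hline\hline
square & $s(n)$ & $\lceil n/4\rceil$ & $n/4+O(\sqrt n)$\\ \hline
rectangle & $r(n)$ & $\lceil n/4\rceil$ & $n/4+O(\sqrt n)$\\ \hline
fixed $t$-gon $T$ & $p(T,n)$ & $(n-t)/4$ & $n/4+O(\sqrt n)$\\ \hline
monotile, $n$ even & $q(n)$ & $\lfloor n/4\rfloor$ & $\lfloor n/4\rfloor$\\ \hline
monotile, $n$ odd & $q(n)$ & $\lceil n/4\rceil$ & $n/4+O(\sqrt n)$\\ \hline
\end{tabular}
\caption{Number of pieces for the regular $n$-gon. In the third row the
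implied constant depends on $T$.}
\label{tab:results}
\end{center}
\end{table}

Our corner count draws on the study of polygons folded to polytopes by Demaine,
Demaine, Lubiw, and O'Rourke~\cite{DDLO00}. They describe a gluing by the nodes
at which corners meet, and limit the possible gluings by charging the nodes
against a fixed total curvature. They also build belts with alternating angles,
whose teeth mesh in many positions. Dissections are not considered there, but a
dissection is a pair of gluings of the same pieces, and the first idea carries over.
The curvature count gives each piece a budget of four units, and each vertex of
the $n$-gon costs about one. Our toothed belts, which resemble theirs, provide pieces that waste none of
this budget.

Several further debts should be recorded. The graph in
Section~\ref{sec:graphs} is essentially the vertex matching diagram
of~\cite{DKU24}, and the two properties we need of it are also used by Demaine
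and Kamata~\cite{DK26} for common unfoldings. The lower bound for the square is
that of~\cite{KKU00}, where bounds for other regular targets also appear; we
include a proof because it is short. To our knowledge the count
$\lfloor n/4\rfloor$ for even $n$ is already attained by the monotiles reported
in~\cite{ST23}, so in that row we claim only the lower bound.

Section~\ref{sec:budget} sets up the count, and Section~\ref{sec:strips}
describes the pieces. We combine them for monotiles in
Section~\ref{sec:tiles}, and for squares and other polygons in
Section~\ref{sec:squares}.

\section{The Curvature Budget}
\label{sec:budget}

The only form of the Gauss--Bonnet theorem that we need is this one.

\begin{fact}
\label{fact:turn}
The sum of $\pi-\alpha$ over the interior angles $\alpha$ of a polygon is
$2\pi$.
\end{fact}

\paragraph{Polygon/Arrangement Notation.}
We write $N$ for the regular $n$-gon with unit sides, and $\delta=2\pi/n$ for
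its exterior angle. A point where a polygon has angle $\pi$ does not count as a
vertex. The vertices of pieces are called {\em corners}. An {\em arrangement}
is a finite set of pieces with disjoint interiors, and a {\em node} of it is a
point at which at least one corner lies. For a node $x$, let $c(x)$ be the
number of corners at $x$, let $f(x)$ be the number of pieces that have $x$
interior to a side, and let $\theta(x)$ be the total angle of all these pieces
at $x$. Then
\begin{equation}
\label{eq:node}
\sum_{\text{corners at }x}(\pi-\alpha)=\pi\bigl(c(x)+f(x)\bigr)-\theta(x).
\end{equation}

Suppose the arrangement tiles a polygon $T$. Every vertex of $T$ is then a
node, since its angle is not a multiple of $\pi$. Define the {\em excess} of a
node by
\[
e(x)=\begin{cases}
c(x)+f(x)-2 & \text{if $x$ is interior to $T$,}\\
c(x)+f(x)-1 & \text{if $x\in\partial T$.}
\end{cases}
\]

\begin{lemma}
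\label{lem:budget}
If $k$ pieces tile a polygon $T$, then every excess is nonnegative, and the
excesses sum to $2k-2$.
\end{lemma}
\begin{pf}
Every node has $c(x)\ge1$. One piece has angle less than $2\pi$, so at least two
pieces meet at an interior node. Hence $e(x)\ge0$.

The right side of Eq.~\eqref{eq:node} is $\pi e(x)$ at an interior node, and
$\pi e(x)+\pi-\theta(x)$ at a boundary node. Sum over all nodes, and apply
Fact~\ref{fact:turn} to each piece and to $T$. The result is
$2\pi k=\pi\sum_x e(x)+2\pi$.
\end{pf}

\subsection{Corner Graphs}
\label{sec:graphs}

Consider two arrangements of the same pieces. Their {\em corner graph} is the
bipartite multigraph on the nodes of the two arrangements, with one arc for each
corner, joining the two nodes at which that corner is placed. The degree of a
node $x$ is $c(x)$.

\begin{lemma}
\label{lem:component}
Let $X$ be a connected component of a corner graph, with nodes $X_1$ from the
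first arrangement and $X_2$ from the second. Then
\begin{enumerate}
\item $\sum_{x\in X}(c(x)-2)\ge-2$;
\item $\sum_{x\in X_1}\theta(x)\equiv\sum_{x\in X_2}\theta(x)\pmod\pi$.
\end{enumerate}
\end{lemma}
\begin{pf}
\begin{enumerate}
\item The sum is twice the number of arcs minus twice the number of nodes, and
$X$ is connected.
\item Modulo $\pi$, each side equals the sum of the angles of the corners that
are arcs of $X$.
\end{enumerate}
\end{pf}

We write $e(X)$ for the total excess of the nodes of $X$. We will use
repeatedly that $e(x)\ge c(x)-2$ at every node, and $e(x)\ge c(x)-1$ at a vertex
of the tiled polygon.

\section{Lenses and Strips}
\label{sec:strips}

Identify the plane with $\mathbb C$, let $n\ge4$, and put
\[
v_j=e^{i(j-3/2)\delta},\qquad \tau=v_1+v_2=2\cos(\delta/2).
\]
Thus $\tau$ is real and positive, $v_1$ points downward, and $v_j$ points upward
for $2\le j\le n/2$. We describe a polygonal path by its sequence of edge
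vectors, starting at $0$ unless we say otherwise.

To check that polygons $P_1,\dots,P_k$ tile a polygon $P$, it is enough to see
that their counterclockwise boundaries add up to that of $P$ after opposite
segments cancel. This is because winding numbers add.

\subsection{Peeling a Lens}

For $2\le\ell\le n/2$, the {\em lens} $L_\ell$ is the centrally symmetric convex
polygon with boundary
\[
v_1,\dots,v_\ell,\;-v_1,\dots,-v_\ell .
\]
If $n$ is even, $L_{n/2}$ is congruent to $N$.

Let $B_\ell$ be the path $v_3,\dots,v_\ell$, and $b_\ell$ its endpoint; for
$\ell=2$ the path is the single point $0$. The {\em strip} $H_\ell$ is the union
of three parts:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item the {\em body} $B_\ell+[0,\tau]$, swept out by sliding $B_\ell$ a distance
$\tau$ to the right;
\item the {\em lower tooth}, the triangle with vertices $0,v_1,\tau$;
\item the {\em upper tooth}, the triangle with vertices
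$b_\ell,\,b_\ell+v_2,\,b_\ell+\tau$.
\end{itemize}
The path $B_\ell$ rises strictly, and the teeth lie below and above the body.
So $H_\ell$ is a simple polygon. Its counterclockwise boundary is
\begin{equation}
\label{eq:strip}
v_1,v_2,\;v_3,\dots,v_\ell,\;-v_1,-v_2,\;-v_\ell,\dots,-v_3 .
\end{equation}
In particular $H_2=L_2$ and $H_3=L_3$.

\begin{lemma}
\label{lem:peel}
The lens $L_m$ can be cut into $\lfloor m/2\rfloor$ pieces, which are rotated
copies of $H_m,H_{m-2},\dots$, ending with $H_2$ or $H_3$.
\end{lemma}
\begin{pf}
For $m\le3$ no cut is needed. For $m\ge4$, let $L'$ be the polygon with boundary
$v_3,\dots,v_m,-v_3,\dots,-v_m$. It is $L_{m-2}$ rotated by $2\delta$. Add its
boundary to that of $H_m$ in~\eqref{eq:strip}. The two traversals of $B_m$
cancel, and what remains is the boundary of $L_m$. So $H_m$ and $L'$ tile $L_m$,
and we continue with $L'$. See Fig.~\ref{fig:peel}(a).
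\end{pf}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.55,line join=round]
\def\dd{25.7143}
\draw[fill=black!15] (0,0)
  \foreach \j in {1,...,7} {-- ++({(\j-1.5)*\dd}:1)}
  \foreach \j in {1,...,7} {-- ++({(\j-1.5)*\dd}:-1)};
\draw (0,0) \foreach \j in {3,...,7} {-- ++({(\j-1.5)*\dd}:1)};
\draw (0,0) \foreach \j in {5,...,7} {-- ++({(\j-1.5)*\dd}:1)};
\node at (1,-2.9) {(a)};
\foreach \k/\tone in {0/0,1/15,2/0,3/0} {
  \coordinate (o) at ({6+1.94986*\k},-1.8);
  \foreach \len in {7,5,3} {
    \draw[fill=black!\tone] (o)
      \foreach \j in {1,...,\len} {-- ++({(\j-1.5)*\dd}:1)}
      -- ++({-0.5*\dd}:-1) -- ++({0.5*\dd}:-1)
      \foreach \j in {\len,...,3} {-- ++({(\j-1.5)*\dd}:-1)};
    \path (o) \foreach \j in {2,...,\len} {++({(\j-1.5)*\dd}:1)} coordinate (o);
  }
}
\node at (10,-2.9) {(b)};
\end{tikzpicture}
\caption{(a) The regular $14$-gon $L_7$, cut into $H_7$, $H_5$, and $H_3$.
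(b) The chain of these strips (shaded) and three of its translates.}
\label{fig:peel}
\end{figure}

\subsection{Toothed Belts}

Each strip meets the boundary condition of Beauquier and Nivat~\cite{BN91} for
tiling by translations. What matters more here is that strips of different
lengths have identical teeth, and so can share one tiling.

Let $Z$ be the infinite zigzag with peaks at $k\tau$ and valleys at
$k\tau+v_1$, for $k\in\mathbb Z$. Let $d_\ell=b_\ell+v_2$ be the apex of the
upper tooth of $H_\ell$. The {\em chain} $C_m$ is the union of the strips
\[
H_m,\quad H_{m-2}+d_m,\quad H_{m-4}+d_m+d_{m-2},\quad\dots,
\]
ending with a translate of $H_2$ or $H_3$. Write $D=d_m+d_{m-2}+\cdots$ for the
sum over all of these strips. See Fig.~\ref{fig:peel}(b).

\begin{lemma}
\label{lem:chain}
The strips of $C_m$ have disjoint interiors, and $C_m$ is a simple polygon. Its
translates by $\mathbb Z\tau+\mathbb ZD$ tile the plane.
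\end{lemma}
\begin{pf}
Consider the translates $H_\ell+k\tau$, $k\in\mathbb Z$. Their bodies tile the
band $0\le\im z\le\im b_\ell$. Their lower teeth fill the space between this
band and $Z$. Their upper teeth fill the space between the band and the zigzag
with peaks $d_\ell+k\tau$, which is $Z+d_\ell$. So they tile the {\em belt}
between $Z$ and $Z+d_\ell$.

The offsets in $C_m$ put each strip into the belt directly above that of its
predecessor. Hence the interiors are disjoint, and the translates $C_m+k\tau$
tile the region between $Z$ and $Z+D$. The translates of this region by
multiples of $D$ tile the plane.

The strip $H_\ell$ meets $Z+d_\ell$ in the path through
$b_\ell,\,d_\ell,\,d_\ell+v_1$. The next strip, $H_{\ell-2}+d_\ell$, meets the
same zigzag in the path through $d_\ell,\,d_\ell+v_1,\,d_\ell+\tau$. So
consecutive strips share exactly one edge. Nonconsecutive strips are disjoint:
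a strip between them has $\ell\ge3$, and its body, of positive height, lies
between their ranges of heights. Thus $C_m$ is a simple polygon.
\end{pf}

Let $\Gamma$ be the left side of $C_m$. This is the path from $0$ to $D$ formed
by the edges $v_3,\dots,v_\ell,v_2$ for $\ell=m,m-2,\dots$ in turn. It rises
strictly, to the height $\eta=\im D$.

\begin{lemma}
\label{lem:ribbon}
Let $m\le n/2$ be even and $g\ge1$. Then $g$ copies of $L_m$ can be cut into
$g(m/2+1)$ pieces in all, which form the region $W=\Gamma+[0,g\tau]$. The path
$\Gamma$ has $m^2/4$ unit edges, and $\eta\le m^3\delta/4$.
\end{lemma}
\begin{pf}
Cut one lens by Lemma~\ref{lem:peel} and form $C_m$. The boundary of $C_m$ runs
from $0$ along $v_1,v_2$ to $\tau$. It then follows $\Gamma+\tau$, omitting the
last edge, to $D+v_1$. From there it goes along $-v_1$ to $D$, and returns down
$\Gamma$.

Cut off the lower tooth of $H_m$ and translate it by $D$, so that its vertices
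are $D$, $D+v_1$, and $D+\tau$. The boundaries of the $m/2+1$ pieces now add up
to the boundary of $\Gamma+[0,\tau]$. Place $g$ such regions side by side to
obtain $W$.

The number of edges of $\Gamma$ is $(m-1)+(m-3)+\dots+1=m^2/4$, and each edge
rises by at most $m\delta$.
\end{pf}

\section{Counting Pieces: Monotiles}
\label{sec:tiles}

\subsection{Lower Bound: Arbitrary Tilings}

The tiling need not be periodic, so we count inside a large disk.

\begin{theorem}
\label{thm:tile.lower}
If $n$ is even, $q(n)\ge\lfloor n/4\rfloor$. If $n$ is odd,
$q(n)\ge\lceil n/4\rceil$.
\end{theorem}
\begin{pf}
Suppose $k$ pieces of $N$ form a monotile, and fix a tiling of the plane by it.
Let $M$ be the number of tiles that meet an open disk of radius $\rho$, so that
$M=\Omega(\rho^2)$. Divide each of these tiles into its $k$ pieces. We compare
two arrangements of the resulting $kM$ pieces. In the first they form $M$
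disjoint copies of $N$, one for each tile. In the second they lie as in the
tiling.

Call a node of the second arrangement {\em inner} if it lies in the open disk,
and {\em outer} otherwise. An inner node has $\theta(x)=2\pi$, and we give it
excess $c(x)+f(x)-2\ge0$ as before. To an outer node we give excess $c(x)$. A
tile with a corner at an outer node lies within bounded distance of the circle.
There are only $O(\rho)$ such tiles, and so only $O(\rho)$ such corners. By
Eq.~\eqref{eq:node} and Fact~\ref{fact:turn}, the total excess of the second
arrangement is therefore $2kM+O(\rho)$. By Lemma~\ref{lem:budget}, that of the
first is $(2k-2)M$.

Let $\nu=n/2$ if $n$ is even, and $\nu=n$ if $n$ is odd; note that $\nu\ge2$.
Let $X$ be a component of the corner graph that contains $j$ vertices of the
copies of $N$. We claim that
\begin{equation}
\label{eq:tile}
e(X)\ge j\,(1-2/\nu).
\end{equation}
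This is clear if $j=0$. If $X$ contains an outer node, then
Lemma~\ref{lem:component}(1) gives $e(X)\ge-2+j+2=j$. In the remaining case,
every node of $X$ has $\theta(x)\in\{\pi,2\pi\}$, except for the $j$ vertices,
where $\theta(x)=\pi-\delta$. By Lemma~\ref{lem:component}(2), $j\delta$ is a
multiple of $\pi$, and so $j\ge\nu$. Then Lemma~\ref{lem:component}(1) gives
$e(X)\ge j-2\ge j(1-2/\nu)$.

Summing~\eqref{eq:tile} over all components yields
\[
(4k-2)M+O(\rho)\ge nM\,(1-2/\nu).
\]
Divide by $M$ and let $\rho\to\infty$. For odd $n$ we obtain $k\ge n/4$. For
even $n$ we obtain $k\ge(n-2)/4$, and $\lceil(n-2)/4\rceil=\lfloor n/4\rfloor$.
\end{pf}

\subsection{Upper Bound: Even Number of Sides}

\begin{theorem}
\label{thm:tile.exact}
For every even $n\ge4$, $q(n)=\lfloor n/4\rfloor$.
\end{theorem}
\begin{pf}
Lemma~\ref{lem:peel} cuts $N\cong L_{n/2}$ into $\lfloor n/4\rfloor$ strips.
By Lemma~\ref{lem:chain} these form the monotile $C_{n/2}$.
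Theorem~\ref{thm:tile.lower} shows that no smaller number will do.
\end{pf}

\section{Counting Pieces: Squares and Other Polygons}
\label{sec:squares}

\subsection{Lower Bound: Rectangles and Fixed Polygons}

\begin{theorem}
\label{thm:lower}
For all $n\ge3$, $s(n)\ge r(n)\ge\lceil n/4\rceil$. For every polygon $T$ with
$t$ vertices, $p(T,n)\ge(n-t)/4$.
\end{theorem}
\begin{pf}
Let $k$ pieces tile both $N$ and a polygon $T$. By Lemma~\ref{lem:budget}, the
two arrangements have total excess $4k-4$. Let $X$ be a component of the corner
graph that contains $j$ vertices of $N$ and $h$ vertices of $T$. Then $e(X)\ge0$,
and Lemma~\ref{lem:component}(1) gives
\[
e(X)\ge j+h-2 .
\]

If $h=0<j$, then $j\delta$ is a multiple of $\pi$ by
Lemma~\ref{lem:component}(2), and so $j\ge n/2$. There are at most two such
components, each with $e(X)\ge j-2$. At most $t$ components have $h>0$, and each
of them has $e(X)\ge j-1$. Hence $4k-4\ge n-4-t$, which is the second claim.

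Now let $T$ be a rectangle. Lemma~\ref{lem:component}(2) says that $a=4j/n$ is
an integer with the same parity as $h$. We have $e(X)\ge j-a$ in every case: for
$a=0$ because $j=0$, for $a=1$ because $h\ge1$, and for $a\ge2$ because
$e(X)\ge j-2$. Summing over the components gives $4k-4\ge n-4$.
\end{pf}

\subsection{Inexpensive Cuts}

The chain $C_{n/2}$ has height of order $n^2$, whereas the square has side of
order $n$, so Theorem~\ref{thm:tile.exact} is of no direct help. Instead we will
take many small congruent lenses from around the boundary of $N$. Their strips
stack into a region $W$ that fits inside the square without further cutting.
All the rest of $N$ must then be handled with few pieces, for which we use two
standard steps of the Wallace--Bolyai--Gerwien construction; see,
e.g.,~\cite{Fre97}.

\begin{fact}
\label{fact:classical}
The following dissections need at most three pieces, each convex with at most
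five sides, and none turned over.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item A triangle with longest side $a$ into a rectangle of width $a$.
\item A rectangle of width $a$ into a rectangle of width $a'$, whenever
$a/2\le a'\le2a$.
\end{enumerate}
\end{fact}

By a {\em cell} we mean a convex polygon whose number of sides is bounded
independently of $n$. An intersection of two cells is a cell, if it has
interior. So carrying out a bounded number of the dissections in
Fact~\ref{fact:classical} and straight cuts, one after another, produces $O(1)$
cells.

We must also cut cells along paths with many edges. A {\em convex arc} is a path
contained in the boundary of a convex polygon.

\begin{lemma}
\label{lem:arcs}
Let $\gamma$ be a simple polygonal path made of $a$ convex arcs, and let $C$ be
a convex polygon with $b$ sides that has neither end of $\gamma$ in its
interior. Then $\gamma$ cuts $C$ into at most $2ab+1$ simple polygons.
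\end{lemma}
\begin{pf}
A segment meets a convex arc in at most two components. So
$\gamma\cap\partial C$ has at most $2ab$ components, and $\gamma$ passes through
the interior of $C$ at most $2ab$ times. Make these cuts one at a time. Each
joins two distinct boundary points of one of the current polygons through its
interior, and so divides that polygon into two simple polygons.
\end{pf}

\subsection{Upper Bound: Squares}

\begin{theorem}
\label{thm:square}
The regular $n$-gon can be dissected into a square with $n/4+O(\sqrt n)$ pieces.
Consequently $s(n)=n/4+O(\sqrt n)$.
\end{theorem}
\begin{pf}
We may assume $n$ is large. Fix a constant $0<\kappa\le1/4$. (Any value works
here; the freedom is used in Theorem~\ref{thm:any}.) Let $m$ be the largest even
integer not exceeding $\kappa\sqrt n$, and let $g=\lfloor n/(2m)\rfloor$. Both
$m$ and $g$ are $\Theta(\sqrt n)$, and we may assume $m\delta\le\pi/3$.

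Let $R$ be the circumradius of $N$, and $w=\sqrt{\area N}$ the side of the
square. As $n\to\infty$ we have $R\sim n/(2\pi)$ and $w\sim\sqrt\pi\,R$. In
particular $R\le w\le2R$.

\medskip\noindent{\em Step 1: Removing lenses.}
Cut $N$ along segments from its center to its vertices, into $2g$ sectors with
$m$ sides of $N$ each, and $n-2gm<2m$ triangles with one side of $N$ each. A
sector is the union of an isosceles triangle $\Delta$, with legs $R$ and apex
angle $m\delta$, and a convex {\em cap} $K$ standing on the base of $\Delta$.
Let $K^*$ be the image of $K$ under the half-turn about the midpoint of that
base. Then $K\cup K^*$ is congruent to $L_m$.

The angles of $K$ at the two ends of the base are $(m-1)\delta/2<\pi/6$, and the
base angles of $\Delta$ are $(\pi-m\delta)/2\ge\pi/3$. Hence $K^*\subset\Delta$,
and $K^*$ meets the legs of $\Delta$ only at the ends of the base.

From $g$ of the sectors cut out the lens $K\cup K^*$, leaving a hollow in the
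shape of $K^*$. From each of the other $g$ sectors cut off the cap $K$, and use
it to fill one of the hollows. We now have:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $g$ lenses $L_m$;
\item $g$ {\em patched} copies of $\Delta$, each made of two parts that meet
along one convex arc, whose ends are vertices of the triangle;
\item $g$ {\em plain} copies of $\Delta$, and fewer than $2m$ thinner triangles.
\end{itemize}
There are $O(\sqrt n)$ triangles in all, and each has longest side $R$.

\medskip\noindent{\em Step 2: Stacking the strips.}
By Lemma~\ref{lem:ribbon}, the lenses form $W=\Gamma+[0,g\tau]$ using
\begin{equation}
\label{eq:main}
g\,(m/2+1)\le n/4+g
\end{equation}
pieces. These pieces will not be cut again. The region $W$ has area
$g\tau\eta$. Its horizontal extent and its height satisfy
\begin{equation}
\label{eq:size}
\frac{m^2}{4}+g\tau\le\frac{\kappa^2n}{4}+O(\sqrt n)<\frac w2,
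\qquad
\eta\le\frac{m^3\delta}{4}\le\frac{\pi}{32}\,m ,
\end{equation}
where $m^2/4+g\tau$ is an upper bound for the horizontal extent.

\medskip\noindent{\em Step 3: Turning the triangles into two rectangles.}
Using both parts of Fact~\ref{fact:classical}, dissect every triangle into a
rectangle of width $w$, which we call a {\em plank}. This takes $O(1)$ cells per
triangle. The plank made from $\Delta$ has height
\[
\frac{\area\Delta}{w}=\frac{R^2\sin m\delta}{2w}\sim\frac{m}{2\sqrt\pi},
\]
which exceeds $\eta$ by~\eqref{eq:size}.

From the plank of one plain copy of $\Delta$, slice off a plank of height
$\eta(w-g\tau)/w$. Since $g\tau<w/2$, Fact~\ref{fact:classical}(2) turns the
slice into the rectangle
\[
F=[0,w-g\tau]\times[0,\eta].
\]
Note that $F$ consists of $O(1)$ cells. Everything else that came from the
triangles is still in planks, of total area
\[
w^2-g\tau\eta-(w-g\tau)\eta=w(w-\eta).
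\]
Stack these planks to fill $[0,w]\times[\eta,w]$.

\medskip\noindent{\em Step 4: Inserting $W$.}
By~\eqref{eq:size} we can choose $x_0>0$ so that $W+x_0$ lies in the square and
touches neither vertical side. Then $\Gamma+x_0$ runs from the bottom of $F$ to
its top, and misses its vertical sides. Cut $F$ along this path, and move the
right-hand part a distance $g\tau$ to the right. The gap that opens is exactly
$W+x_0$. Fill it with the pieces from Step~2. The square $[0,w]^2$ is now
complete.

\medskip\noindent{\em The count.}
Step~3 produced $O(\sqrt n)$ cells. A cell that came from a patched triangle may
consist of several pieces of $N$, because of the arc around the cap. By
Lemma~\ref{lem:arcs} it consists of only $O(1)$. The path $\Gamma$ is made of at
most $m$ convex arcs, namely the paths $B_\ell$ and the single edges $v_2$. By
Lemma~\ref{lem:arcs} again, it cuts the $O(1)$ cells of $F$ into $O(m)$ pieces.
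So there are $O(\sqrt n)$ pieces besides those counted in~\eqref{eq:main}.

The last sentence of the theorem follows from Theorem~\ref{thm:lower}.
\end{pf}

\begin{cor}
Both $r(n)$ and $q(n)$ are $n/4+O(\sqrt n)$.
\end{cor}
\begin{pf}
We have $\lfloor n/4\rfloor\le q(n)\le r(n)\le s(n)$ by
Theorem~\ref{thm:tile.lower}.
\end{pf}

\subsection{Upper Bound: Arbitrary Polygons}

Following one dissection by another can multiply the number of pieces. Here
nearly all the pieces lie in the small region $W$, which the second dissection
can be made to miss.

\begin{theorem}
\label{thm:any}
For every fixed polygon $T$, $p(T,n)=n/4+O(\sqrt n)$.
\end{theorem}
\begin{pf}
Theorem~\ref{thm:lower} gives the lower bound. For the upper bound, fix a
dissection of the unit square into a polygon similar to $T$, with all pieces
triangles, and scale it by $w$. Some triangle has a side on the bottom side of
the square. This triangle contains a square $S$ of side $\lambda w$ that stands
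on the bottom side and avoids the vertical sides, where $\lambda>0$ depends only
on $T$.

Run the construction of Theorem~\ref{thm:square} with $\kappa$ so small that
$\kappa^2n/4<\lambda w/2$ for all large $n$. By~\eqref{eq:size} we can then
choose $x_0$ with $W+x_0\subset S$. Thus no piece of $W$ is cut by the fixed
dissection.

Let $\mathcal L$ be the set of $O(1)$ lines that carry the sides of the
triangles. At the end of Step~3, cut all cells along the lines of $\mathcal L$,
and cut the cells of $F$ also along the translates of these lines by $-g\tau$.
Each cell is replaced by $O(1)$ cells, so the count in Theorem~\ref{thm:square}
is unchanged apart from its implied constant. After Step~4 every piece lies
within one triangle of the fixed dissection. Moving the triangles, each with the
pieces it contains, produces a polygon similar to $T$.
\end{pf}

We have not determined the second-order term. In particular, we do not know
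whether $s(n)-n/4$ is bounded, or whether $q(n)-n/4$ is bounded for odd $n$.

\end{document}
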